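\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coroll}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathsf A}
\newcommand{\T}{\mathsf T}
\newcommand{\Fol}{\mathsf{Fol}}
\newcommand{\one}{\mathbf 1}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ver}{\mathrm{vert}}
\newcommand{\PrL}{\mathrm{Pr}^L}
\DeclareMathOperator{\Crys}{Crys}
\DeclareMathOperator{\Corr}{Corr}
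\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}

\title{Six operations for derived foliations and derived D-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a six-functor formalism for crystals on derived foliations, and in particular for derived D-modules and for representations of perfect dg-Lie algebroids. It is defined on finitely presented derived quotient stacks, with no boundedness assumption, and every morphism has a direct image. This solves a problem of To\"en and Vezzosi, raised again by Buccisano. We also define holonomic derived D-modules on derived schemes and prove Bernstein's finiteness theorem for them.
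\end{abstract}

\section*{Introduction}

\subsection*{Context}

A derived foliation on $\Spec A$ is a complete filtered commutative algebra with associated graded $\Sym_A(\mathbb L[-1])$, for a perfect complex $\mathbb L$. Its \emph{crystals} are complexes with a flat connection along the leaves \cite{TV1,TV2}. Quasi-coherent sheaves, D-modules, Higgs sheaves and Lie algebra representations are examples. Buccisano \cite{Buc} proved that the representations of any perfect dg-Lie algebroid $\mathfrak g$ are the crystals on its Chevalley--Eilenberg algebra.

Crystals on the de Rham algebra are called \emph{derived D-modules}. Beraldo \cite{Ber1} introduced such objects, with a different definition, for use in the geometric Langlands program. They differ from ordinary D-modules on unbounded derived schemes. For instance, on $\Spec\C[u]$ with $|u|=-2$ they are the modules over a graded Weyl algebra.

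\subsection*{What is in this paper?}

Crystals have pullbacks $f^*$ and tensor products by construction. Direct images are harder.

\begin{quote}
\textbf{Question 1:} Do crystals on derived foliations have six operations?
\end{quote}

To\"en and Vezzosi construct direct images for proper quasi-smooth maps and predict a positive answer \cite[Introduction]{TV1}. The 2025 version of their book describes it as ``out of reach at the moment'' \cite{TV2}. Buccisano lists the case of derived D-modules among the open problems of \cite{Buc}.

The usual constructions \cite{GR,HM,CLL} factor a morphism into two pieces, and use the left adjoint of pullback on one and the right adjoint on the other. For derived D-modules, attaching an odd cell calls for a left adjoint and attaching an even cell calls for a right adjoint. The two kinds of cells alternate arbitrarily often, and iterated diagonals need never become equivalences. Nor can one restrict to bounded schemes: the self-intersection of the point in $\Spec\C[\xi]$, $|\xi|=-1$, is $\Spec\C[u]$.

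Let $\Fol$ be the $\infty$-category of finitely presented derived quotient stacks with a foliation (Definition \ref{def:fol}). We write $|X|$ for the underlying stack. It may be any quasi-compact quasi-separated derived scheme of finite presentation. It may also be a quasi-compact open substack of the derived stack of vector bundles on a projective variety of any dimension. On schemes, $\ind$ denotes the left adjoint of the forgetful functor from crystals to quasi-coherent sheaves.

\begin{mainthm}\label{thm:A}
Crystals, with their pullbacks and tensor products, extend to a symmetric monoidal functor on all correspondences,
\[
\Crys\colon\Corr(\Fol)\longrightarrow\PrL_\C,\qquad
(X\xleftarrow{g}W\xrightarrow{f}Y)\longmapsto f_+g^*.
\]
It has the following properties.
\begin{enumerate}
\item If $|f|$ is an equivalence, then $f_+$ is left adjoint to $f^*$.
\item For $\pi\colon X\to\pt$, the pairing $\pi_+(M\otimes N)$ makes $\Crys(X)$ self-dual, and $f_+$ is the transpose of $f^*$.
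\item If $\varphi=|f|$ is a morphism of derived schemes, then
\[
f_+\ind(M)\simeq\ind\varphi_*\bigl(M\otimes\det(\mathbb L_\varphi)[\operatorname{rk}\mathbb L_\varphi]\bigr).
\]
\item For D-modules and a map $f\colon T'\to T$ of smooth varieties, $f_+$ is the classical direct image $\int_f[\dim T'-\dim T]$.
\end{enumerate}
\end{mainthm}

Passing to right adjoints gives a six-functor formalism in the sense of \cite{Sch,HM}, in which $f_+$ plays the role of $f_!$. In particular, base change and the projection formula hold for all morphisms, representable or not.

The classical theory also has a finiteness theorem, due to Bernstein.

\begin{quote}
\textbf{Question 2:} Is there a class of finite derived D-modules preserved by all the operations?
\end{quote}

We call a derived D-module \emph{holonomic} if its 2-periodic restrictions to smooth varieties are holonomic (Definition \ref{def:hol}). On a smooth variety this is the usual notion.

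\begin{mainthm}\label{thm:B}
On quasi-compact quasi-separated derived schemes of finite presentation, holonomic derived D-modules are compact. They are preserved by $f^*$, $f_+$, $\otimes$ and Verdier duality $\mathbb D$. On holonomic objects there are adjunctions $\mathbb Df^*\mathbb D\dashv f_+$ and $\mathbb Df_+\mathbb D\dashv f^*$, and $\bigoplus_i\operatorname{Ext}^i(M,N)$ is finite dimensional.
\end{mainthm}

\subsection*{Outline and relation to earlier work}

Section \ref{sec:prelim} proves descent and base change for maps that change only the foliation. Section \ref{sec:shv} shows that, for sheaves of categories, every morphism satisfies Poincar\'e duality with an invertible twist. Direct images of crystals come from trivializations of these twists. The obstruction to choosing them coherently is a map out of a $K$-theory space, which we compute in Section \ref{sec:K}. Section \ref{sec:main} shows that the obstruction vanishes and proves Theorem \ref{thm:A}. Section \ref{sec:hol} proves Theorem \ref{thm:B}.

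Direct images for ordinary Lie algebroids are due to Chemla and K\"allstr\"om \cite{Che,Kal}. Gaitsgory and Rozenblyum \cite{GR} construct the operations for ind-coherent sheaves on inf-schemes. This gives ordinary D-modules, but not derived D-modules on unbounded schemes.

Several ideas in the proof come from elsewhere. Ambidexterity for sheaves of categories goes back to Gaitsgory and Stefanich \cite{Gai,Ste}. Section \ref{sec:K} adapts Waldhausen's stabilization argument \cite{Wal} to the cobordism model of $K$-theory \cite{RS}, with additivity proved in the manner of \cite{Stm}. Labelled correspondences appear in \cite{Hau}. Testing on periodic points is inspired by \cite{Hal,Mat2}.

\subsection*{Future research directions}

Theorem \ref{thm:A} is proved here for global quotient stacks, and Theorem \ref{thm:B} for schemes. We expect both to extend to quasi-compact Artin stacks with affine stabilizers, with the usual distinction between coherent and compact objects. We do not discuss Beraldo's renormalized definition on unbounded schemes.

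\subsection*{Notations and conventions}

We work over $\C$, with cohomological gradings. Categories are $\infty$-categories, and we enlarge the universe when needed. A \emph{scheme} is a quasi-compact quasi-separated derived scheme, locally of finite presentation.

Filtrations are decreasing, so our weight $n$ is the weight $-n$ of \cite{Buc}. We write $\V$ for the category of complete filtered complexes with $\gr^n=0$ for $n<0$, with the completed tensor product.

A morphism of $\Corr(\mathcal C,E)$ is a diagram $X\xleftarrow{g}W\xrightarrow{f}Y$ with $f\in E$. We call $g$ \emph{backward} and $f$ \emph{forward}, and omit $E$ if it contains all maps.

\section{Preliminaries}\label{sec:prelim}

\subsection{Foliations}

\begin{defn}
An \emph{affine foliation} is a commutative algebra $B$ in $\V$ such that $A=\gr^0B$ is connective and finitely presented, $\gr^1B$ is a perfect $A$-module, and $\Sym_A(\gr^1B)\to\gr B$ is an equivalence. We denote by $\A$ the opposite of the category of these algebras, and put $|X|=\Spec A$. A map $f$ in $\A$ is \emph{vertical} if $|f|$ is an equivalence.
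\end{defn}

There is no condition on the amplitude of $\gr^1B$. The category $\A$ has finite limits, given by tensor products. The functor $|-|$ has a left adjoint $T\mapsto T_0$, the \emph{zero foliation}, with algebra $A$ in weight $0$. It has a right adjoint $T\mapsto T_\DR$, given by the de Rham algebra \cite[\S2.1]{Buc}. All three functors preserve finite limits. We abbreviate $|X|_0$ to $X_0$. Open subschemes $U\subset|X|$ define open subobjects $X\times_{|X|_\DR}U_\DR$, and hence Zariski covers.

A \emph{quotient stack} is a stack $[Z/G]$, with $Z$ a scheme and $G$ a finite product of general linear groups. Since $G$-torsors are Zariski locally trivial, quotient stacks have schematic diagonal and are closed under finite limits. For such a stack $T$, let $T_\DR$ be the presheaf $S\mapsto T(|S|)$ on $\A$. A map of presheaves is \emph{vertical} if all its base changes to objects of $\A$ are vertical maps in $\A$.

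\begin{defn}\label{def:fol}
$\Fol$ is the full subcategory of presheaves $X$ on $\A$ that admit a vertical map to $T_\DR$, for some quotient stack $T$.
\end{defn}

Such a map is a compatible family of foliations on the affine schemes over $T$, as in \cite{TV2}. The stack $T=|X|$ is recovered by evaluating $X$ on zero foliations, and $X\to|X|_\DR$ is functorial. It follows that $\Fol$ is closed under finite limits. Zero foliations on schemes are defined by Zariski gluing.

Every $f\colon X\to Y$ in $\Fol$ factors as
\begin{equation}\label{eq:factor}
X\longrightarrow Y\times BG_\DR\longrightarrow Y,
\end{equation}
where $|X|=[Z/G]$ and the first map is schematic on underlying stacks.

\subsection{Crystals}

For $X\in\A$ with algebra $B$, a \emph{crystal} is a module $M\in\Mod_B(\V)$ such that $\gr B\otimes_A\gr^0M\to\gr M$ is an equivalence. By graded Nakayama, this holds exactly when $A\otimes_BM$ is of pure weight $0$.

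The category $\Crys(X)$ is presentably symmetric monoidal. The functor $\gr^0\colon\Crys(X)\to\Mod_A$ is pullback to $X_0$. It is conservative and preserves limits and colimits \cite[\S2.2]{Buc}. We write $f_*$ for the right adjoint of $f^*$, and extend $\Crys$ to presheaves by limits.

\begin{prop}\label{prop:vertical}
Let $f\colon X\to Y$ be a vertical map in $\A$, with \v Cech nerve $X^\bullet$.
\begin{enumerate}
\item $f^*$ is conservative and has a $\Crys(Y)$-linear left adjoint $f_\sharp$.
\item For every $\Crys(Y)$-module $\N$ in $\PrL$ we have $\N\simeq\Tot\bigl(\N\otimes_{\Crys(Y)}\Crys(X^\bullet)\bigr)$. The same holds for Zariski covers.
\item $f_\sharp$ commutes with base change along any map $g\colon Y'\to Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For crystals $M,N$, the filtered Hom has associated graded $\gr B\otimes_A\Hom_A(\gr^0M,\gr^0N)$, because each $\gr^nB$ is perfect. So it is a crystal, and $\gr^0$ preserves internal Homs. Since $f^*$ commutes with $\gr^0$, it is conservative and preserves limits and internal Homs. This gives the left adjoint and its projection formula.

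(2) Let $B\to B'$ be the map of algebras, with fibre $I$. The category $\V$ is the limit of its symmetric monoidal quotients $\V_{\le n}$ by the objects of weights $>n$. Since $I$ has weights $\ge1$, we have $I^{\otimes_B(n+1)}=0$ in $\V_{\le n}$. Thus $B\to B'$ is descendable there, and modules descend along it \cite[\S3.3]{Mat1}. Taking the limit over $n$ gives descent for $\Mod_B(\V)$. Being a crystal is detected after base change to $A$, so $\Crys(Y)\simeq\Tot\Crys(X^\bullet)$.

By (1), the transition functors have linear left adjoints, so this limit is also the colimit along those adjoints. Tensoring with $\N$ and passing back to right adjoints proves the claim.

For a finite Zariski cover, the crystals on the opens are the modules over idempotent algebras in $\Crys(Y)$. The finite \v Cech complex of these algebras resolves the unit, as one checks on $\gr^0$. This gives descent with any coefficients.

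(3) Let $f'$ and $g'$ be the base changes. We show that $f^*g_*\to g'_*f'^*$ is an equivalence.

Suppose first that $Y=(\Spec A)_0$, and let $B$ be the algebra of $X$. Then $g_*M=F^0M$. Write $V(i)$ for an $A$-module $V$ in pure weight $i$. We must show that, for $E\in\Crys(X)$, the mapping spectrum functor $\Phi=\Hom_B(E,B\otimes_A-)$ inverts $(F^0M)(0)\to M$. We prove this for all $M\in\Mod_A(\V)$.

For $M=V(i)$ the map is $F^0H\to F^{-i}H$, where $H$ is the filtered Hom from $E$ to $B\otimes_AV$. It is an equivalence because $H$ has weights $\ge0$. The case of finite filtrations follows by exactness. Finally, $F^0$ preserves limits, and so does $\Phi$, since $\gr^n(B\otimes_AM)$ is a finite sum of terms $\gr^iB\otimes_A\gr^{n-i}M$ with $\gr^iB$ perfect. We conclude by writing $M=\lim M/F^nM$.

Next let $Y$ be arbitrary and $X=Y_0$. Take $M\in\Crys(Y')$, with restrictions $M_n$ to $X^n\times_YY'$, and let $g_n$ be the projection to $X^n$. By the first case, $g_{n*}M_n$ is the pullback of $g_{0*}M_0$ along each vertex map $X^n\to Y_0$. Hence $(g_{n*}M_n)_n$ is a cartesian section. By (2) it computes $g_*M$, which is the claim.

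For general $f$, apply the previous case to $X_0\to X$ and to $X_0=Y_0\to Y$, and use that pullback to $X_0$ is conservative.
\end{proof}

\begin{coroll}\label{cor:kunneth}
For $X,X'\in\A$ over $Y=(\Spec R)_0$, we have
\[
\Crys(X)\otimes_{\Mod_R}\Crys(X')\simeq\Crys(X\times_YX').
\]
\end{coroll}

\begin{proof}
Both sides are monadic over $\Mod_{A\otimes_RA'}$; on the left, this is because the image of $\ind\otimes\ind$ generates. By Proposition \ref{prop:vertical}(1) and (3), $\ind(M\boxtimes M')\simeq\ind M\boxtimes\ind M'$. So the monads agree.
\end{proof}

The corollary fails over a general foliation. For example, $Y=(\Spec\C[\xi])_\DR$ has $\Crys(Y)\simeq\Mod_\C$, whereas $\pt\times_Y\pt=(\Spec\C[u])_\DR$. This is why the next section uses sheaves of categories and not just $\Crys(Y)$-modules.

\section{Sheaves of categories on a foliation}\label{sec:shv}

\subsection{Definition and direct images}

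Give $\A$ the topology generated by vertical maps and Zariski covers. For $S\in\A$ and a $\Crys(S)$-module $\N$, the functor $S'\mapsto\N\otimes_{\Crys(S)}\Crys(S')$ is a sheaf of $\Crys$-modules on $\A_{/S}$, by Proposition \ref{prop:vertical}(2). Call such sheaves \emph{quasi-coherent}. This construction is left adjoint to evaluation at $S$, and is fully faithful.

\begin{defn}
$\PP$ is the sheafification of $S\mapsto\Mod_{\Crys(S)}(\PrL)$. It is a sheaf of symmetric monoidal categories, which we extend to presheaves by limits.
\end{defn}

Thus $\PP(X)$ consists of the sheaves of $\Crys$-modules on $\A_{/X}$ that are locally quasi-coherent. Its unit is $\one_X=\Crys$, with $\Gamma(X,\one_X)=\operatorname{End}(\one_X)=\Crys(X)$.

Every cover of $(\Spec R)_0$ is refined by a Zariski cover. So $\PP((\Spec R)_0)$ is the category of $R$-linear presentable categories, by \cite[Appendix D]{SAG}. For $S\in\A$ we get $\PP(S)=\Tot\Mod_{\Crys(S^\bullet)}(\PrL)$, where $S^\bullet$ is the \v Cech nerve of $S_0\to S$. In particular $\PP(X)$ has colimits, and the restriction functors $f^\bullet$ preserve them.

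On all sheaves of $\Crys$-modules, $f^\bullet$ has the right adjoint
\[
(f_\bullet\N)(S)=\Gamma(S\times_YX,\N),
\]
which commutes with base change. Both $f^\bullet$ and $f_\bullet$ also act on non-invertible 2-morphisms.

\begin{prop}\label{prop:proper}
For every $f\colon X\to Y$ in $\Fol$, the functor $f_\bullet$ sends $\PP(X)$ to $\PP(Y)$, preserves colimits, and satisfies the projection formula.
\end{prop}

\begin{proof}
The assertions are local on $Y$, so let $Y=(\Spec R)_0$. It suffices to prove:
\begin{quote}
$(*)$ $\Gamma(X,-)$ commutes with colimits and with tensoring by $R$-linear categories.
\end{quote}
Indeed, let $S\to Y$ be in $\A$ and let $q\colon X\times_YS\to X$ be the projection. Corollary \ref{cor:kunneth}, applied locally on $X$, gives $q_\bullet q^\bullet\N\simeq\N\otimes_R\Crys(S)$. So $(*)$ implies that $f_\bullet\N$ is quasi-coherent.

The assertions are stable under composition. By \eqref{eq:factor}, we may therefore assume that $|X|$ is a scheme or that $X=Y\times BG_\DR$.

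Let $X$ be affine, and let $X^\bullet$ be the \v Cech nerve of $X_0\to X$. Then $\Gamma(X,\N)=\Tot\N(X^\bullet)$, and $\N$ is quasi-coherent on each $X^n$. The transition functors have left adjoints of the form $\mathrm{id}\otimes\alpha_\sharp$, which commute with the morphisms of $\PP(X)$. So $\Gamma(X,\N)$ is, naturally in $\N$, the colimit of the $\N(X^n)$. This proves $(*)$.

For a quasi-compact open $j\colon U\to X$, the category $\Gamma(U,\N)$ consists of the modules in $\Gamma(X,\N)$ over the idempotent algebra $j_*\OO$. This is clear locally for principal opens, and follows in general by finite \v Cech limits. Hence the Mayer--Vietoris square of $X=U\cup V$ becomes a pushout in $\PrL$ on passing to right adjoints, naturally in $\N$. The usual induction on affine covers gives $(*)$ when $|X|$ is a scheme.

Finally, by descent along $Y\to Y\times BG_\DR$ and Corollary \ref{cor:kunneth}, the objects of $\PP(Y\times BG_\DR)$ are the $R$-linear categories with a strong action of $G$. The functor $\Gamma$ takes strong invariants. These are naturally equivalent to strong coinvariants \cite[\S2]{Ber2}, which satisfy $(*)$.
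\end{proof}

\subsection{Poincar\'e duality}

\begin{defn}
A \emph{dualizing pair} for $f\colon X\to Y$ is an invertible $\G\in\PP(X)$ with a map $\theta\colon f_\bullet\G\to\one_Y$ such that, after any base change, the transformation
\[
f_\bullet(\G\otimes f^\bullet\N)\simeq f_\bullet\G\otimes\N\xrightarrow{\theta\otimes\N}\N
\]
is the counit of an adjunction $f_\bullet\dashv\G\otimes f^\bullet$. If $\G=\one_X$, we call $\theta$ an \emph{orientation} of $f$.
\end{defn}

A dualizing pair represents $\Map(f_\bullet-,\one_Y)$, so the space of dualizing pairs is empty or contractible. They are stable under composition and base change. By uniqueness, their existence is local on the target.

A map $f_\bullet\one_X\to\one_Y$ is a family of linear functors $\Crys(S\times_YX)\to\Crys(S)$ compatible with base change. If $\theta$ is an orientation, every such map is $\theta(\lambda\otimes-)$ for a unique crystal $\lambda$ on $X$. It is an orientation exactly when $\lambda$ is invertible.

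Let $\eta_f\colon\one_Y\to f_\bullet\one_X$ be the unit, given by pullback of crystals. The existence of a left or right adjoint of $\eta_f$ in the 2-category $\PP(Y)$ is local on $Y$. Over $(\Spec R)_0$, any colimit-preserving adjoint is automatically $R$-linear.

\begin{lemma}\label{lem:adjoint}
If $f$ is vertical, $\eta_f$ has a left adjoint. If $f$ is a map of zero foliations on schemes, $\eta_f$ has a right adjoint. In both cases this adjoint is an orientation.
\end{lemma}

\begin{proof}
The adjoint $\theta$ exists by Proposition \ref{prop:vertical} in the first case, and by continuity of quasi-coherent direct images in the second. The diagonal $\Delta$ of $f$ is of the same kind as $f$. So $\eta_\Delta$ has an adjoint $\gamma\colon\Delta_\bullet\one\to\one$ on the same side. Take $\theta\otimes-$ as counit, and
\[
\N\simeq p_{1\bullet}(\Delta_\bullet\one\otimes p_2^\bullet\N)\xrightarrow{\gamma}p_{1\bullet}p_2^\bullet\N\simeq f^\bullet f_\bullet\N
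\]
as unit. As in \cite[Lecture V]{Sch}, the two triangle composites are induced by tensoring with the endomorphisms
\[
\one_X\simeq p_{i\bullet}\Delta_\bullet\one\xrightarrow{\gamma}p_{i\bullet}\one\simeq f^\bullet f_\bullet\one\xrightarrow{\theta}\one_X,\qquad i=1,2.
\]
Each is adjoint to $p_{i\bullet}(\eta_\Delta)\circ\eta_{p_i}=\mathrm{id}$, and so is equivalent to the identity. The argument is stable under base change.
\end{proof}

\begin{prop}\label{prop:smooth}
Every morphism in $\Fol$ has a dualizing pair.
\end{prop}

\begin{proof}
Let $q\colon U\to X$ be a cover in $\Fol$ such that $q$ and $fq$ have dualizing pairs. We claim that $f$ has one.

Let $q_n\colon U^n\to X$ be the semi-simplicial \v Cech nerve. The face maps, the $q_n$ and the $fq_n$ have dualizing pairs. So $q_n^\bullet$ has the left adjoint $\ell_n=q_{n\bullet}(\G_{q_n}\otimes-)$, and $f_\bullet\ell_n$ has a right adjoint $r_n$. Passing to right adjoints in the cocone $(f_\bullet\ell_n)$ gives a functor
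\[
f^!=(r_n)\colon\PP(Y)\longrightarrow\Tot\PP(U^\bullet)=\PP(X).
\]
Since $\N\simeq\operatorname{colim}\ell_nq_n^\bullet\N$ and $f_\bullet$ preserves colimits, $f^!$ is right adjoint to $f_\bullet$.

The right adjoint $q^!=\G_q\otimes q^\bullet$ is conservative. Both $q^!$ and $q^!f^!=(fq)^!$ are linear and commute with base change. Hence the same holds for $f^!$. Moreover $q^\bullet f^!\one=\G_q^{-1}\otimes\G_{fq}$ is invertible, so $f^!\one$ is invertible. This proves the claim.

If $|X|$ and $|Y|$ are schemes, apply the claim to $X_0\to X$, using Lemma \ref{lem:adjoint} for $X_0\to Y_0\to Y$. By locality on the target, this covers every $f$ with $|f|$ schematic. For $BG_\DR\to\pt$, apply the claim to $\pt\to BG_\DR$. We conclude by \eqref{eq:factor}.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $f\colon X\to Y=(\Spec R)_0$, with $|X|$ a scheme. A continuous $R$-linear functor $\theta\colon\Crys(X)\to\Mod_R$ is an orientation if and only if $\theta\circ\ind\simeq|f|_*(\omega\otimes-)$ with $\omega$ invertible.
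\end{lemma}

\begin{proof}
The functor $\theta$ corresponds to a map $\one_X\to\G_f$, and it is an orientation exactly when this map is an equivalence. We can check this on $X_0$. There, Lemma \ref{lem:adjoint} trivializes $\G_f$, and the map becomes the endomorphism $\omega$ of $\one_{X_0}$ characterized by $\theta\circ\ind\simeq|f|_*(\omega\otimes-)$.
\end{proof}

Let $E^r$ be the class of maps $f$ such that $\eta_f$ has a right adjoint $\theta_f^r$ which is an orientation. It is stable under composition and base change, and contains the maps of zero foliations on schemes.

It also contains $\varphi_\DR$ for every smooth map of schemes $\varphi\colon T'\to T$. Indeed, we may base change to $T_0$ with $T$ affine. Crystals are then $\D_{T'/T}$-modules \cite[\S3]{TV1}, and the right adjoint is relative de Rham cohomology, which is continuous. In relative dimension $d$, the Koszul complex gives
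\begin{equation}\label{eq:koszul}
\theta^r(\D_{T'/T}\otimes M)\simeq\varphi_*(\Omega^d_{T'/T}\otimes M)[-d],
\end{equation}
so Lemma \ref{lem:criterion} applies.

\section{The $K$-theory of pointed foliations}\label{sec:K}

Write $Q(\mathcal C,E)$ for the classifying space of $\Corr(\mathcal C,E)$. If $\mathcal C$ has finite limits, products make it a connected $\mathbb E_\infty$-monoid, and hence a group. The backward maps form a contractible subcategory, so each forward map defines a loop. In this section we compute $Q(\Fol_{S/})$.

\begin{lemma}\label{lem:Q}
\leavevmode
\begin{enumerate}
\item Let $F,G$ preserve forward maps and their base changes. A natural transformation $F\to G$ whose naturality squares at forward maps are cartesian gives a homotopy $QF\simeq QG$.
\item If $\mathcal C$ has finite limits and $Y\in\mathcal C$, then $Q(\mathcal C_{/Y})\to Q(\mathcal C)$ is an equivalence, with inverse induced by $-\times Y$.
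\item Let $F\to G$ be a map of left exact functors to a pointed category with finite limits, and let $H$ be its fibre. Then $QF\simeq QH+QG$.
\item If $\mathcal C$ is pointed with finite limits, then $\Omega$ acts by $-1$ on $Q(\mathcal C)$. Hence a full subcategory that is closed under finite limits and contains $\Omega^n\mathcal C$ has the same $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The components, viewed as backward maps, form a natural transformation $\Corr(G)\to\Corr(F)$.

(2) Apply (1) to the unit and counit of the adjunction between the forgetful functor and $-\times Y$.

(3) Let $\mathcal C$ be the target, and let $s,t\colon\mathcal C^{[1]}\to\mathcal C$ be the source and target functors. We claim that $\Corr(t)$ is a cocartesian fibration. Lift $\sigma=(Y\leftarrow W\to Y')$ at $X\to Y$ to
\[
(X\to Y)\longleftarrow(X\times_YW\to W)\longrightarrow(X\times_YW\to Y').
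\]
Take $\tau=(Y'\leftarrow V\to Y'')$ and $X''\to Y''$. The correspondences from $X\times_YW$ to $X''$ over $\tau$, and those from $X$ to $X''$ over $\tau\sigma$, both form the space of objects over $X\times_YW\times_{Y'}V\times_{Y''}X''$. This proves the claim.

The fibre over $Y$ is $\Corr(\mathcal C_{/Y})$. By (2) and the relative form of Quillen's Theorem A, $Q(s,t)\colon Q(\mathcal C^{[1]})\to Q(\mathcal C)^2$ is an equivalence. So the functor $(H,G)\mapsto(H\times G\to G)$ induces an equivalence on $Q$, since its composite with $(s,t)$ is a shear map. Its retraction $(\mathrm{fib},t)$ induces the inverse. Thus $Qs\simeq Q\mathrm{fib}+Qt$.

(4) Apply (3) to $*\to\mathrm{id}$. For the second assertion, both composites of $\Omega^n$ with the inclusion are equivalences on $Q$.
\end{proof}

For $S\in\A$, consider pairs $(X,V)$ with $X\in\A_{S/}$ and $V$ a vector bundle on $|X|$. Let $J_S$ be their category of correspondences, with the following maps.
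\begin{itemize}
\item A backward map is a map $X'\to X$ with a subbundle inclusion $V'\to V|_{X'}$.
\item A forward map is an equivalence $X'\simeq X$ with a surjection $V'\to V$.
\end{itemize}
Send $(X,V)$ to $X\times_{|X|_\DR}V_\DR$, pointed by the zero section. This preserves products and the relevant pullbacks. It therefore defines a symmetric monoidal functor, natural in $S$,
\begin{equation}\label{eq:J}
J_S\longrightarrow\Corr(\Fol_{S/},E^r).
\end{equation}

\begin{prop}\label{prop:K}
Let $S\in\A$ and $|S|=\Spec R$. Then $|J_S|\simeq BK(R)$, and the sum map
\[
Q(\Fol_{S/},\ver)\times|J_S|\longrightarrow Q(\Fol_{S/})
\]
is an equivalence. Moreover, the tangent complex at the base point gives an equivalence $Q(\mathsf{Sch}_{|S|/})\simeq BK(R)$.
\end{prop}

\begin{proof}
\textbf{Pointed stacks.}
Let $\mathcal A$ be the category of quotient stacks over $|S|$ with a section. For $T\in\mathcal A$, $\Omega T$ is a scheme and $\Omega^2T$ is affine. By Lemma \ref{lem:Q}(4), we may replace $\mathcal A$ by its subcategory of schemes, or of affine schemes.

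Let $\mathcal M\subset\Perf(R)$ consist of the duals of connective perfect complexes. The functor $\mathbb V(V)=\Spec\Sym_RV^\vee$ and the tangent complex $\mathbb T$ along the section are left exact functors between $\mathcal M$ and the affine objects of $\mathcal A$. We have $\mathbb T\mathbb V=\mathrm{id}$.

We also have $\Omega\simeq\mathbb V\Omega\mathbb T$. Indeed, $C^*(S^1;\C)$ is formal. So for an augmented $R$-algebra $E$ with augmentation ideal $I$, the algebra $R\times_ER$ is naturally the split square-zero extension $R\oplus I[-1]$. Passing to left adjoints gives the formula.

By Lemma \ref{lem:Q}(4), $Q\mathbb V$ and $Q\mathbb T$ are inverse equivalences. The same lemma gives $Q(\mathcal M)\simeq Q(\Perf(R))$, since $\Perf(R)$ is the increasing union of the $\mathcal M[n]$. The last space is $BK(R)$. Quillen's $Q$-construction of $\Vect(R)$ maps to it by an equivalence, by the comparison of the $Q$- and $S$-constructions \cite{BR} and the equivalence $K(\Vect(R))\simeq K(\Perf(R))$ for connective $R$ \cite{Fon,Hel}. Together with Lemma \ref{lem:Q}(2), this proves the final assertion.

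\textbf{Splitting off the foliation.}
Let $\mathcal C$ be the category of objects of $\Fol$ over $S$ with a section. By Lemma \ref{lem:Q}(2), $Q(\mathcal C)\to Q(\Fol_{S/})$ is an equivalence. It is additive because its inverse is. Let $\mathcal W\subset\mathcal C$ consist of the objects that are vertical over $S$. Define left exact functors
\[
\rho\colon\mathcal A\to\mathcal C,\quad\rho T=T_\DR\times_{|S|_\DR}S,
\qquad
v\colon\mathcal C\to\mathcal W,\quad vX=\mathrm{fib}(X\to\rho|X|).
\]
We have $|\rho T|=T$ and $v\rho=*$. On $\mathcal W$, the functor $v$ is the identity and $|-|$ is trivial. Lemma \ref{lem:Q}(3) gives $\mathrm{id}\simeq Qv+Q(\rho|-|)$. Hence $Q(\mathcal W)\times Q(\mathcal A)\simeq Q(\mathcal C)$.

\textbf{Identification of the factors.}
Let $\mathcal W'\subset\Fol_{S/}$ consist of the vertical maps $S\to X$. It has finite limits and $\mathcal W=\mathcal W'_{/S}$, so $Q(\mathcal W)\simeq Q(\mathcal W')$. The functor $X\mapsto X\times_{|X|_\DR}|S|_\DR$ retracts $\Fol_{S/}$ onto $\mathcal W'$, and its projection to $X$ is cartesian at vertical maps. So $Q(\mathcal W')\simeq Q(\Fol_{S/},\ver)$, by Lemma \ref{lem:Q}(1).

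In the same way, the backward maps $(S,V|_S)\to(X,V)$ retract $J_S$ onto the $Q$-construction of $\Vect(R)$. There \eqref{eq:J} is $\rho\mathbb V$, so $|J_S|$ is identified with the factor $Q(\mathcal A)$.
\end{proof}

\section{The six operations}\label{sec:main}

\subsection{Labelled correspondences}

Put $\T=\Corr(\Fol)$ and $\T_S=\Corr(\Fol_{S/})$ for $S\in\A$. The fibre of $\T_S\to\T$ over $X$ is the space $X(S)$, and the morphisms over $X\leftarrow W\to Y$ form the space $W(S)$. A factorization of a morphism of $\T$ therefore lifts uniquely to any lift of that morphism. So $\T_S\to\T$ is an exponentiable fibration \cite{AF}.

Consequently, the functor
\[
L\colon\mathrm{Cat}_{/\T}\longrightarrow\mathrm{Fun}(\A^\op,\mathrm{Cat}),\qquad L(J)(S)=J\times_\T\T_S,
\]
has a right adjoint $\mathsf R$. Since a point of a product is a pair of points, $L$ is symmetric monoidal for the structure induced by $\T$ on the slice. So the adjunction passes to symmetric monoidal categories.

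Evaluating on $J=[0],[1],[2]$ describes $\mathsf R(\mathcal F)$. Put $\mathcal F(X)=\lim_{S\to X}\mathcal F(S)$. An object is a pair $(X,a)$ with $a\in\mathcal F(X)$. A morphism to $(Y,b)$ is a correspondence $X\xleftarrow{g}W\xrightarrow{f}Y$ with a map $a|_W\to b|_W$. Morphisms are composed after restriction to the fibre product.

Let $N(S)$ be the $\mathbb E_\infty$-group of invertible objects of $\PP(S)$. Let $\T^N\subset\mathsf R(BN)$ be the full subcategory on the base points. Its morphisms are correspondences labelled by an invertible $\G\in\PP(W)$.

\begin{lemma}\label{lem:Pi}
There is a lax symmetric monoidal functor $\Pi\colon\T^N\to\mathrm{Cat}$ that sends $X$ to $\PP(X)$ and a labelled correspondence to $f_\bullet(\G\otimes g^\bullet-)$.
\end{lemma}

\begin{proof}
Apply $\mathsf R$ to the homotopy quotient $(\PP^\op)_{hN}\to BN$, a map of presheaves of symmetric monoidal categories. We normalize the action so that a morphism from $a$ to $b$ over $\G$ is a map $b\to\G\otimes a$ in $\PP$.

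Over $\T^N$, the fibres are the categories $\PP(X)^\op$. A morphism from $a$ to $b$ over a labelled correspondence is a map $f^\bullet b\to\G\otimes g^\bullet a$, that is, a map $b\to f_\bullet(\G\otimes g^\bullet a)$. So we have a locally cocartesian fibration. By base change and Proposition \ref{prop:proper}, locally cocartesian edges are closed under composition and tensor product. Straightening and taking opposites gives $\Pi$.
\end{proof}

Let $\int\Pi\to\T^N$ be the symmetric monoidal Grothendieck construction. A morphism $(X,a)\to(Y,b)$ in it is a labelled correspondence with a map $\theta\colon f_\bullet(\G\otimes g^\bullet a)\to b$. Let $\int_\T\Pi$ be its pullback along the section $z\colon\T\to\T^N$ given by trivial labels.

\begin{lemma}\label{lem:Gamma}
There is a lax symmetric monoidal functor $\Gamma\colon\int_\T\Pi\to\PrL_\C$ that sends $(X,a)$ to $\Gamma(X,a)$ and a morphism to
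\[
\Gamma(X,a)\longrightarrow\Gamma(W,g^\bullet a)=\Gamma(Y,f_\bullet g^\bullet a)\xrightarrow{\theta}\Gamma(Y,b).
\]
\end{lemma}

\begin{proof}
Let $\PP'(X)$ be the category of triples $(\mathcal K,a,\mathcal K\otimes\one_X\to a)$, with $\mathcal K\in\PrL_\C$ and $a\in\PP(X)$. Restriction has the right adjoint $(\mathcal K,a)\mapsto(\mathcal K,f_\bullet a)$, which satisfies base change and the projection formula. So the proof of Lemma \ref{lem:Pi}, with trivial labels, gives a functor $\Pi'$.

The two projections commute with these right adjoints. They induce symmetric monoidal functors
\[
\textstyle\int_\T\Pi\longleftarrow\int_\T\Pi'\longrightarrow\PrL_\C.
\]
By the description of the mapping spaces, the left one has the right adjoint $(X,a)\mapsto(X,\Gamma(X,a),a)$. This adjoint is lax symmetric monoidal. Its composite with the right projection is $\Gamma$.
\end{proof}

\subsection{Construction of the functor}

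\textbf{The obstruction.}
Let $\mathcal E\subset\int\Pi$ be the subcategory with objects $(X,\one_X)$ and with those morphisms for which $(\G,\theta)$ is a dualizing pair. It is a symmetric monoidal subcategory, because tensoring with an identity morphism is a base change. By Proposition \ref{prop:smooth} and the uniqueness of dualizing pairs, $\mathcal E\to\T$ is an equivalence. We obtain a symmetric monoidal section $\T\simeq\mathcal E\to\T^N$. By adjunction it is a map of $\mathbb E_\infty$-groups, natural in $S$,
\[
c\colon Q(\Fol_{S/})\longrightarrow BN(S).
\]

Put $\widetilde\T=\mathcal E\times_{\T^N,z}\T\subset\int_\T\Pi$. A morphism $(X,\one_X)\to(Y,\one_Y)$ in $\widetilde\T$ is a correspondence with an orientation of its forward map. By construction, the symmetric monoidal lifts to $\widetilde\T$ of a symmetric monoidal functor $J\to\T$ are the null-homotopies of $c$ on $L(J)$.

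\textbf{Two canonical lifts.}
Form the symmetric monoidal Grothendieck construction of $\Gamma$ over $\widetilde\T$. A morphism $(X,\one_X,\OO_X)\to(Y,\one_Y,\OO_Y)$ in it is an oriented correspondence with a map $\theta(\OO_W)\to\OO_Y$. This map is the same as a 2-morphism $\theta\eta_f\to\mathrm{id}$ in $\PP(Y)$.

Keep the morphisms for which $f$ is vertical and this 2-morphism is the counit of an adjunction. They are closed under composition and tensor product. By Lemma \ref{lem:adjoint} and the uniqueness of adjoints, the resulting category maps to $\Corr(\Fol,\ver)$ by an equivalence. This gives a lift $s^\ell$ of $\Corr(\Fol,\ver)$ to $\widetilde\T$.

Replacing the values of $\Gamma$ by their opposites gives in the same way a lift $s^r$ of $\Corr(\Fol,E^r)$, with orientations $\theta^r_f$.

\textbf{Vanishing of the obstruction.}
Finite products of $\mathbb E_\infty$-monoids are coproducts. So by Proposition \ref{prop:K}, a null-homotopy of $c$ is a pair of natural null-homotopies, one on $Q(\Fol_{S/},\ver)$ and one on $|J_S|$.

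On the first factor we take the null-homotopy given by $s^\ell$. On the second we take the one given by $s^r$ through \eqref{eq:J}, and modify it by the natural $\mathbb E_\infty$-map
\[
|J_S|\xrightarrow{\ \mathrm{rk}\ }BH^0(|S|,\mathbb Z)\xrightarrow{\ n\mapsto\OO[2n]\ }B\Pic(\Crys(S))\subset N(S).
\]
This shift reproduces the classical normalization. We obtain a symmetric monoidal section $s\colon\T\to\widetilde\T$ that extends $s^\ell$.

\begin{defn}
The functor of Theorem \ref{thm:A} is $\Gamma\circ s$. We write $\theta_f$ for the orientation that $s$ assigns to $f$, so that $f_+=\Gamma(Y,\theta_f)$.
\end{defn}

\subsection{Proof of Theorem \ref{thm:A}}

Since $s$ extends $s^\ell$, the restriction of $\Gamma\circ s$ to backward maps is $\Crys$ with its pullbacks and tensor products, and (1) holds. Base change and the projection formula of Proposition \ref{prop:proper} give
\[
\Crys(X\times Y)\simeq\Gamma(X,\one_X\otimes\Crys(Y))\simeq\Crys(X)\otimes\Crys(Y).
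\]
So the functor is symmetric monoidal. In $\Corr(\Fol)$ every object is self-dual, and duality exchanges forward and backward maps. This proves (2).

For (3) and (4), we compare $s$ with $s^r$. Their difference is a natural $\mathbb E_\infty$-map
\[
\lambda\colon Q(\Fol_{S/},E^r)\longrightarrow B\Pic(\Crys(S))\subset N(S).
\]
For $f\colon X\to Y$ in $E^r$ we have $\theta_f=\theta^r_f(\lambda_f\otimes-)$ with $\lambda_f$ invertible, and $\lambda$ sends the loop defined by $f$ and $x\colon S\to X$ to $x^*\lambda_f$. The crystals $\lambda_f$ are compatible with composition and base change. By our normalization, for a vector bundle $S\times_{|S|_\DR}V_\DR\to S$ of rank $n$, the crystal $\lambda_f$ restricts to $\OO[2n]$ on the zero section.

\textbf{Proof of (3).}
For a map $\varphi\colon T'\to T$ of zero foliations on schemes we have $\varphi_+=\varphi_*(\lambda_\varphi\otimes-)$. By (1) and functoriality, it suffices to identify $\lambda_\varphi$.

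Restrict $\lambda$ to zero foliations and use the last assertion of Proposition \ref{prop:K}. We get a natural $\mathbb E_\infty$-map $\delta\colon K(R)\to\Pic(R)$ with $x^*\lambda_\varphi\simeq\delta(x^*\mathbb L_\varphi)$, naturally in $x\colon\Spec R\to T'$.

For a vector bundle $V\to T$ of rank $n$ with $T$ affine, factor $V_0\to T_0$ through $T_0\times_{T_\DR}V_\DR$. Formula \eqref{eq:koszul} and the normalization give $\delta(V^\vee)\simeq\det(V^\vee)[n]$.

Let $\delta'$ be the quotient of $\delta$ by the graded determinant \cite{Hel}. It is determined by its restriction to the monoid $\Vect^\simeq=\coprod_nBGL_n$, whose group completion is $K$. On $BGL_n$ it is a shifted character that becomes trivial on every affine scheme, so it is trivial. For $G$ a product of general linear groups, $\Pic(\C)\to\Pic(BG)$ is an inclusion of components. Hence $\delta'$ factors, as an $\mathbb E_\infty$-map, through the rank and a map $\mathbb N\to B\C^\times$. The latter is null because $\operatorname{Ext}^1(\mathbb Z,\C^\times)=0$. This proves (3).

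\textbf{Proof of (4).}
Consider de Rham foliations. For an open immersion $j$, the crystal $\lambda_j$ is trivial, since the base change of $j$ along itself is the identity. For an \'etale map $h$ with diagonal $\Delta$, the relation $p_1\Delta=\mathrm{id}$ gives $\lambda_h\simeq\lambda_\Delta^{-1}\simeq\OO$. For $\mathbb A^d\to\pt$, base change along itself and view the diagonal as a zero section; this gives $\lambda\simeq\OO[2d]$.

Now let $T$ be a smooth variety of dimension $d$. Using \'etale coordinates, $\lambda_\pi[-2d]$ is a Zariski locally trivial flat line bundle, so it is trivial. Thus $\pi_+=\int_\pi[d]$. By the classical projection and composition formulas, $\int_f[\dim T'-\dim T]$ is the transpose of $f^*$ for the pairings in (2). So it equals $f_+$. \qed

\begin{coroll}
\leavevmode
\begin{enumerate}
\item If $|f|$ is a proper map of schemes of finite Tor-amplitude, then $f_+$ preserves compact crystals.
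\item Let $\mathfrak g$ be a perfect dg-Lie algebroid over a finitely presented connective algebra $A$, possibly unbounded. Then $\omega=\det(\mathbb L_A)[\operatorname{rk}\mathbb L_A]$ is a right $U(\mathfrak g)$-module, and tensoring with it is an equivalence from left to right $U(\mathfrak g)$-modules.
\end{enumerate}
\end{coroll}

\begin{proof}
The objects $\ind(M)$ with $M$ perfect are compact generators, and $|f|_*$ preserves perfect complexes. So (1) follows from Theorem \ref{thm:A}(3).

For (2), crystals are left $U(\mathfrak g)$-modules by \cite[\S4.2]{Buc}, so continuous functionals on them are right modules. The functional $\pi_+$ corresponds to $\pi_+\ind(A)=\omega$. Now apply Theorem \ref{thm:A}(2).
\end{proof}

Part (2) is a derived form of Penkov's theorem on the Berezinian \cite{Pen}.

\begin{remark}
The functors $f_+$ are forced up to invertible twists. Any other $\PrL_\C$-valued formalism extending $\Crys$ defines maps $f_\bullet\one\to\one$. So its direct images are $f_+(\mu_f\otimes-)$, for crystals $\mu_f$ compatible with composition and base change. The relation $p_1\Delta=\mathrm{id}$ gives $\mu_f\otimes\mu_\Delta\simeq\OO$.
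\end{remark}

\section{Holonomic derived D-modules}\label{sec:hol}

\subsection{Definition}

For a scheme $T$, put $\mathsf D(T)=\Crys(T_\DR)$. Let $\beta$ be a variable of degree $-2$. A \emph{test map} is a map $x\colon U\times\Spec\C[\beta]\to T$, with $U$ a smooth affine variety. It induces a map of foliations $U_\DR\times(\Spec\C[\beta])_0\to T_\DR$, and crystals on the source are dg-modules over $\D_U[\beta]$. For $M\in\mathsf D(T)$, put $M_x=(x^*M)[\beta^{-1}]$.

\begin{defn}\label{def:hol}
A dg-module over $\D_U[\beta^{\pm1}]$ is \emph{holonomic} if its $H^0$ and $H^1$ are holonomic $\D_U$-modules. An object $M\in\mathsf D(T)$ is \emph{holonomic} if $M_x$ is holonomic for every test map $x$.
\end{defn}

We use the classical theorem that holonomic D-modules on smooth varieties are preserved by inverse images, direct images, external products and duality \cite[Chapter 3]{HTT}.

Inverse and direct images have finite amplitude, so they preserve holonomic $\D[\beta^{\pm1}]$-modules. So do external products over the graded field $\C[\beta^{\pm1}]$, and hence tensor products. By excision, a $\D_U[\beta^{\pm1}]$-module is holonomic if its pullbacks to the strata of a finite smooth affine stratification are.

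It follows that the holonomic objects of $\mathsf D(T)$ form a thick subcategory, that the condition is Zariski local, and that it is preserved by $f^*$ and $\otimes$. Invertible objects are holonomic, since their underlying modules are shifted line bundles.

\subsection{Direct images}

\begin{prop}\label{prop:holpush}
For every map $f\colon T'\to T$ of schemes, $f_+$ preserves holonomic objects.
\end{prop}

\begin{proof}
For an open immersion $j$ we saw that $j_+=j_*$. By base change and Mayer--Vietoris, the claim is therefore local on $T$ and on $T'$.

Locally, a finitely presented map of algebras is a finite cell extension. Indeed, one attaches cells until the relative cotangent complex is a shifted projective module, localizes to make it free, and attaches the last cells; compare \cite[proof of Theorem 7.4.3.18]{HA}. So we may assume that $f$ is given by a single cell $A\to A[y]$, $dy=a$. Two orientations differ by an invertible object, so we may replace $f_+$ by any orientation $\theta$ of $f$.

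Let $M$ be holonomic, and let $x\colon A\to\OO(U)[\beta]$ be a test map.

\textbf{Even cell.}
Let $|y|=-2n$. After base change to $T_0$, crystals are modules over $A[y]\langle\partial_y\rangle$, and the right adjoint $\theta$ of pullback is the fibre of $\partial_y$. It is continuous, and $\theta\circ\ind$ is a shift of restriction of scalars. So it defines an orientation, by Lemma \ref{lem:criterion}.

Since $a$ is odd, $x(a)=0$. The base change of $f$ along $x$ is therefore the projection from $U\times\Spec\C[\beta,y]$. The substitution $y=v\beta^n$ defines a test map $x'$ from $U\times\mathbb A^1$ to $T'$, and an isomorphism
\[
\D_U[\beta^{\pm1}]\langle y,\partial_y\rangle\simeq\D_{U\times\mathbb A^1}[\beta^{\pm1}].
\]
By base change, $(\theta M)_x$ is a shift of the direct image of $M_{x'}$ along $U\times\mathbb A^1\to U$. So it is holonomic.

\textbf{Odd cell.}
Now $f$ is the base change of the origin $\pt\to\Spec\C[u]$ along $u\mapsto a$, with $|u|$ even. Over $(\Spec\C[u])_0$, the de Rham foliation of the origin pulls back to $\C[u]$ with the complete $u$-adic filtration. This is the Chevalley--Eilenberg algebra of an odd line, so its crystals are the modules over an exterior algebra on one generator.

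Pullback is the Koszul duality functor $\C\otimes_{\C[u]}-$. Its left adjoint is fully faithful, with image the $u$-torsion modules. The composite of this adjoint with $\ind$ is a shift of restriction of scalars. So, by Lemma \ref{lem:criterion} and base change, $f$ has an orientation $\theta$ such that $f^*\theta M\simeq M$ and $\theta M$ is $a$-torsion.

Write $x(a)=r\beta^n$ with $r\in\OO(U)$. Then $(\theta M)_x$ vanishes where $r\ne0$. On a smooth affine stratum inside $\{r=0\}$, the map $x$ lifts to a test map $x'$ to $T'$, and $(\theta M)_x$ pulls back to $M_{x'}$. By excision, $(\theta M)_x$ is holonomic.
\end{proof}

\subsection{Coherence and duality}

The category $\mathsf D(T)$ is compactly generated. So Theorem \ref{thm:A}(2) gives an involutive anti-equivalence $\mathbb D$ of its compact objects, characterized by
\begin{equation}\label{eq:D}
\Hom(M,N)\simeq\pi_+(\mathbb DM\otimes N).
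\end{equation}

\begin{prop}\label{prop:holdual}
A holonomic object $M$ is compact, and $\mathbb DM$ is holonomic.
\end{prop}

\begin{proof}
Compactness is local, by Mayer--Vietoris. Duality commutes with restriction to opens, because $j_+=j_*$. So we may assume that $T=\Spec A$ for a finite cell algebra
\[
A=(\C[t_1,\dots,t_m,\xi_1,\dots,\xi_l],\,\mathsf Q),\qquad|t_i|=-2n_i,\quad|\xi_j|\text{ odd}.
\]
Let $W$ be the graded Weyl algebra on all these variables, with zero differential. It is a matrix algebra over the Weyl algebra on the $t_i$, so it is noetherian of finite global dimension. The derivation $\mathsf Q$ is an element of $W$ with $\mathsf Q^2=0$, and $\D_A=(W,[\mathsf Q,-])$ is the enveloping algebra of $\mathbb T_A$.

By \cite[Chapter 4]{Buc}, $\mathsf D(T)$ is the derived category of $\D_A$. The equivalence sends a module to its de Rham complex, so pullback is the usual pullback of connections.

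\textbf{Untwisting the differential.}
The rule $(M,d)\mapsto(M,d-\mathsf Q)$ is an isomorphism from the dg-category of dg-$\D_A$-modules to that of dg-$W$-modules. It sends semi-free modules to dg-modules that are free as graded modules. These are homotopically projective, since $W$ has finite global dimension. We obtain a fully faithful, colimit-preserving functor
\[
\iota\colon\mathsf D(T)\longrightarrow\Mod_W.
\]

Map $\C[t,\xi]$ to $\OO(\mathbb A^m)[\beta^{\pm1}]$ by $t_i\mapsto v_i\beta^{n_i}$ and $\xi_j\mapsto0$. Let $\widetilde M$ be the base change of $\iota M$ along this map. It is a $\D_{\mathbb A^m}[\beta^{\pm1}]$-module. Under Morita equivalence, $H^0\widetilde M\oplus H^1\widetilde M$ corresponds to $H^*(\iota M)$ with its grading forgotten.

\textbf{Claim: $M$ is holonomic if and only if $\widetilde M$ is.}
Let $Z\subset\mathbb A^m$ be the zero locus of the images of the elements $q_j=\mathsf Q(\xi_j)$. Since $A$ is cofibrant, every test map $x$ is represented by a strict map $A\to\OO(U)[\beta]$. Strict maps are exactly the morphisms $U\to Z$.

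Such a map kills all the coefficients of the vector field $\mathsf Q$. So, for $M$ semi-free, $d$ and $d-\mathsf Q$ induce the same differential on $\OO(U)[\beta^{\pm1}]\otimes_{\C[t,\xi]}M$. Hence $M_x$ is the pullback of $\widetilde M$ to $U$.

By excision, it remains to show that $\widetilde M$ is supported on $Z$. It suffices to treat the generator $M=\D_A$. The differential of $\iota\D_A$ is right multiplication by $\mathsf Q$, up to sign. Right multiplication by $\xi_j$ is then a null-homotopy of right multiplication by $q_j$. Since $[q_j,-]$ is locally nilpotent on $W$, left multiplication by $q_j$ is locally nilpotent on cohomology. This proves the claim.

\textbf{Conclusion.}
If $M$ is holonomic, then $H^*(\iota M)$ is a holonomic $W$-module, so it is finitely generated. Hence $\iota M$ is compact, and therefore so is $M$.

Consider the transposition of $W$ that fixes the variables and negates the partial derivatives. It sends $\mathsf Q$ to $-\mathsf Q$, since the differential of a cell does not involve that cell. So it identifies left and right modules over both $W$ and $\D_A$.

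Let $M^\dagger$ be the transpose of $\Hom_{\D_A}(M,\D_A)$. Untwisting commutes with this operation: $\iota M^\dagger$ is the transpose of $\Hom_W(\iota M,W)$. The latter has holonomic cohomology, by classical duality. So $M^\dagger$ is holonomic by the claim.

Finally, transposition of modules is tensoring with the right module $A^t$ obtained by transposing $A$. Thus
\[
\Hom(M,N)\simeq A^t\otimes_{\D_A}(M^\dagger\otimes_AN).
\]
By Lemma \ref{lem:criterion}, $A^t\otimes_{\D_A}-$ is an orientation of $\pi$. Comparing with \eqref{eq:D}, we see that $\mathbb DM$ differs from $M^\dagger$ by an invertible object. So it is holonomic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Stability under $f^*$ and $\otimes$ was noted after Definition \ref{def:hol}. Propositions \ref{prop:holpush} and \ref{prop:holdual} give compactness and stability under $f_+$ and $\mathbb D$. For holonomic $M$ and $N$, formula \eqref{eq:D} and the projection formula give
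\begin{align*}
\Hom(\mathbb Df^*\mathbb DN,M)&\simeq\pi_+(f^*\mathbb DN\otimes M)\simeq\pi_+(\mathbb DN\otimes f_+M)\simeq\Hom(N,f_+M),\\
\Hom(\mathbb Df_+\mathbb DM,N)&\simeq\pi_+(f_+\mathbb DM\otimes N)\simeq\pi_+(\mathbb DM\otimes f^*N)\simeq\Hom(M,f^*N).
\end{align*}
For $M,N$ on the same scheme, \eqref{eq:D} shows that $\Hom(M,N)$ is a holonomic object on the point. So its total cohomology is finite dimensional.
\end{proof}

\begin{thebibliography}{Mat2}
\bibitem[AF]{AF} D.~Ayala, J.~Francis, \emph{Fibrations of $\infty$-categories}, Higher Structures 4 (2020).
\bibitem[BR]{BR} C.~Barwick, J.~Rognes, \emph{On the $Q$-construction for exact $\infty$-categories}, preprint (2013).
\bibitem[Ber1]{Ber1} D.~Beraldo, \emph{The center of the categorified ring of differential operators}, arXiv:1709.07867.
\bibitem[Ber2]{Ber2} D.~Beraldo, \emph{Loop group actions on categories and Whittaker invariants}, arXiv:1310.5127.
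\bibitem[Buc]{Buc} C.~Buccisano, \emph{On Derived D-Modules and their several definitions}, PhD thesis, Universit\'e Paris-Saclay (2025).
\bibitem[Che]{Che} S.~Chemla, \emph{A duality property for complex Lie algebroids}, Math. Z. 232 (1999).
\bibitem[CLL]{CLL} B.~Cnossen, T.~Lenz, S.~Linskens, \emph{Universality of span 2-categories and the construction of 6-functor formalisms}, preprint (2025).
\bibitem[Fon]{Fon} E.~Fontes, \emph{Weight structures and the algebraic $K$-theory of stable $\infty$-categories}, arXiv:1812.09751.
\bibitem[Gai]{Gai} D.~Gaitsgory, \emph{Sheaves of categories and the notion of 1-affineness}, Contemp. Math. 643 (2015).
\bibitem[GR]{GR} D.~Gaitsgory, N.~Rozenblyum, \emph{A study in derived algebraic geometry I, II}, AMS (2017).
\bibitem[Hal]{Hal} S.~Halperin, \emph{Finiteness in the minimal models of Sullivan}, Trans. AMS 230 (1977).
\bibitem[Hau]{Hau} R.~Haugseng, \emph{Iterated spans and classical topological field theories}, Math. Z. 289 (2018).
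\bibitem[Hel]{Hel} A.~Heleodoro, \emph{Determinant map for the prestack of Tate objects}, arXiv:1907.00384.
\bibitem[HM]{HM} C.~Heyer, L.~Mann, \emph{6-functor formalisms and smooth representations}, preprint (2024).
\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi, T.~Tanisaki, \emph{D-modules, perverse sheaves, and representation theory}, Birkh\"auser (2008).
\bibitem[K\"al]{Kal} R.~K\"allstr\"om, \emph{Smooth modules over Lie algebroids I}, arXiv:math/9808108.
\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra} (2017).
\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral Algebraic Geometry} (2018).
\bibitem[Mat1]{Mat1} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).
\bibitem[Mat2]{Mat2} A.~Mathew, \emph{Residue fields for a class of rational $\mathbb E_\infty$-rings and applications}, J. Pure Appl. Algebra 221 (2017).
\bibitem[Pen]{Pen} I.~Penkov, \emph{D-modules on supermanifolds}, Invent. Math. 71 (1983).
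\bibitem[RS]{RS} G.~Raptis, W.~Steimle, \emph{A cobordism model for Waldhausen $K$-theory}, arXiv:1711.08779.
\bibitem[Sch]{Sch} P.~Scholze, \emph{Six-functor formalisms}, lecture notes.
\bibitem[Ste]{Ste} G.~Stefanich, \emph{Higher quasicoherent sheaves}, PhD thesis, UC Berkeley (2021).
\bibitem[Stm]{Stm} W.~Steimle, \emph{An additivity theorem for cobordism categories}, Algebr. Geom. Topol. 21 (2021).
\bibitem[TV1]{TV1} B.~To\"en, G.~Vezzosi, \emph{Algebraic foliations and derived geometry II: the Grothendieck--Riemann--Roch theorem}, arXiv:2007.09251.
\bibitem[TV2]{TV2} B.~To\"en, G.~Vezzosi, \emph{Derived Foliations}, arXiv:2305.08212, version of August 2025.
\bibitem[Wal]{Wal} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math. 1126 (1985).
\end{thebibliography}

\end{document}
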